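\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{char}

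\title[The parity conjecture for points on threefolds]{The parity conjecture for Hilbert schemes of points in characteristic $2$ and in small length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the parity conjecture of Okounkov and Pandharipande holds for the Hilbert scheme of $d$ points on a smooth threefold if and only if the characteristic is $2$ or $d\le 11$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The base field $k$ is algebraically closed throughout.
\par\medskip
Let $X$ be a smooth threefold, and let $\Hilb^d(X)$ be the Hilbert scheme of subschemes of $X$ of length $d$. Its tangent space at a subscheme $Z$ is
$$
T_Z=\Hom_{\OO_X}(\mathcal I_Z,\OO_Z).
$$
This space has dimension $3d$ if $Z$ is reduced, and can be much larger in general. We say that $Z$ has the \emph{expected parity} if
$$
\dim T_Z\equiv d \bmod 2.
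$$
Maulik, Nekrasov, Okounkov and Pandharipande~\cite[Theorem 2]{MNOP} showed that the monomial subschemes of $\A^3$ have the expected parity. This fact determines the signs in their computation of Donaldson--Thomas invariants. The \emph{parity conjecture} of Okounkov and Pandharipande asserts that every $Z$ has the expected parity; see~\cite[Conjecture 1]{RS}.
\par\medskip
Ramkumar and Sammartano~\cite{RS} proved the conjecture for homogeneous ideals. They also asked whether the tangent spaces of the Quot scheme of length $d$ quotients of a vector bundle of rank $r$ on $X$ always have dimension congruent to $rd$ modulo $2$~\cite[Question 2]{RS}. Soon afterwards, F.~Giovenzana, L.~Giovenzana, Graffeo and Lella found a counterexample by computer. We put
\begin{equation}\label{eq:I2}
I_2:=(xy-z^3)+(x,\,y^2,\,yz,\,z^2)^2\;\subset\; k[x,y,z].
\end{equation}
\begin{theorem}[\cite{GGGL1}]\label{thm:GGGL}
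Suppose that $\ch k\ne 2$. Then $I_2$ defines a subscheme of length $12$ whose tangent space has odd dimension. Hence the parity conjecture fails for every $d\ge 12$.
\end{theorem}
Three questions are left open in~\cite{GGGL1}: whether the conjecture is true in characteristic $2$, whether it is true for $d\le 11$, and whether there are other counterexamples of length $12$. The first is raised again for Quot schemes in~\cite{GGGL2}, where an extensive computer search for counterexamples is also reported.
\par\medskip
In this paper we answer the first two questions, and we answer the third when $\ch k\ne 3$. Our results are the following.
\begin{itemize}
\item[(I)] If $\ch k=2$, then every finite subscheme of $X$ has the expected parity. More generally, the question of Ramkumar and Sammartano has an affirmative answer in characteristic $2$ for all $r$ and $d$.
\item[(II)] In any characteristic, every subscheme of length $\le 11$ has the expected parity.
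\item[(III)] If $\ch k\ne 2,3$, then a subscheme of length $12$ that does not have the expected parity is isomorphic to $\Spec k[x,y,z]/I_2$.
\item[(IV)] Suppose that $\ch k\ne 2$, and that $Z$ lies on a surface in $X$ all of whose singular points are Du Val (Definition~\ref{def:DuVal}). If no singular point is of type $A_2, A_4, A_6,\dots$, then $Z$ has the expected parity, whatever its length. At a point of one of these types, the parity is given by linkage and an explicit formula (Proposition~\ref{prop:formula}).
\end{itemize}
Together with Theorem~\ref{thm:GGGL}, the statements (I) and (II) give the exact range in which the conjecture is valid.
\begin{theorem}\label{thm:main}
Every point of $\Hilb^d(X)$ has the expected parity if and only if $\ch k=2$ or $d\le 11$.
\end{theorem}
The Hilbert scheme of $\A^3$ is the critical scheme of a function~\cite{BBS}, so the parity of $\dim T_Z$ is decided by the rank of a Hessian. In characteristic $2$ a Hessian is alternating and has even rank. This fact is familiar from the theory of dual varieties~\cite{Katz, Shimada}, and it gives (I) at once. In other characteristics we use the invariance of the parity under linkage, due to Jelisiejew, Ramkumar and Sammartano~\cite{JRS}. On a Du Val surface, an ideal can be linked to one of smaller colength unless it is \emph{good} in the sense of Goto, Iai and Watanabe~\cite{GIW}. Good ideals are homogeneous, and for them the parity of the rank of the Hessian can be computed. This proves (IV), from which we deduce (II) and (III). No computer calculation is used.
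\par\medskip
In~\S\ref{sec:prelim} we collect what we need about bilinear forms, linkage and Du Val singularities. The Hessian is introduced in~\S\ref{sec:Hessian}, and it is evaluated on the homogeneous ideals of the surface $xy=z^{n}$, $n$ odd, in~\S\ref{sec:An}. The statements (I)--(IV) are proved in~\S\ref{sec:main}. In~\S\ref{sec:char} we show that every odd characteristic has counterexamples of its own.
\par\bigskip
{\bf Notation and Terminology.}
\begin{itemize}
\item[(1)] We put $S:=k[x,y,z]$ and $R:=k[[x,y,z]]$, and also write $x_1,x_2,x_3$ for $x,y,z$. The maximal ideal of $R$ is $\mm$. The part of degree $j$ of $f\in R$ is $f^{[j]}$.
\item[(2)] The letter $I$ denotes an ideal of $R$ of finite colength, possibly $R$ itself. We identify $I$ with $I\cap S$, and put
$$
d(I):=\dim_k R/I,\qquad t(I):=\dim_k\Hom_R(I,R/I),
$$
$$
\eps(I):=t(I)-d(I) \bmod 2 .
$$
These numbers are unchanged by automorphisms of $R$. The space $T_Z$ is the direct sum of its localizations. Hence $\dim T_Z-d$ is congruent modulo $2$ to the sum of the numbers $\eps(I)$, where $I$ runs through the ideals of $Z$ in the complete local rings of $X$.
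\item[(3)] A \emph{grading} of $S$ by an abelian group $\Gamma$ is always one in which $x,y,z$ are homogeneous. Its \emph{weight} is $w:=\deg x+\deg y+\deg z$. A linear map has degree $\gamma$ if it raises degrees by $\gamma$.
\item[(4)] For an integer $a$, we put $a_+:=\max(a,0)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric bilinear forms}
\begin{lemma}\label{lem:forms}
Let $\HH$ be a symmetric bilinear form on a finite dimensional vector space $C$.
\par{\rm (1)} If $\HH(a,a)=0$ for all $a\in C$, then $\rank\HH$ is even.
\par{\rm (2)} Suppose that $C=\bigoplus C_\gamma$ is graded by an abelian group $\Gamma$. Let $w\in\Gamma$, and suppose that $\HH(C_\gamma,C_{\gamma'})=0$ unless $\gamma+\gamma'=-w$. Then
$$
\rank\HH\equiv\sum_{2\gamma=-w}\bigl(\dim C_\gamma-\dim(C_\gamma\cap\Ker\HH)\bigr) \bmod 2 .
$$
\end{lemma}
\begin{proof}
The assertion (1) is the classical fact that an alternating form has even rank. In (2), the space $C/\Ker\HH$ is graded, and its parts of degree $\gamma$ and $-w-\gamma$ are dual to each other.
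\end{proof}

\subsection{Linkage}
Let $L\subset I$ be an ideal generated by a regular sequence of three elements of $\mm$. The ideal $J:=L:I$ is called the \emph{link} of $I$ by $L$. The following is known; see~\cite[\S5.1]{JRS}, and~\cite{Buchweitz} for the deformation theory of links. We include the short proof.
\begin{proposition}\label{prop:link}
We have $d(I)+d(J)=d(L)$ and $t(I)-3d(I)=t(J)-3d(J)$. In particular, $\eps(I)=\eps(J)$.
\end{proposition}
\begin{proof}
The ring $B:=R/L$ is Gorenstein, so there is a linear form $\lambda$ on $B$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is perfect. The annihilator of an ideal of $B$ is its orthogonal complement. This gives the first equality.

For a local Artin $k$-algebra $T$ with residue field $k$, let $\DD_I(T)$ be the set of pairs $L_T\subset I_T$ of ideals of $R\otimes T$ that have $T$-flat quotients and reduce to $L\subset I$. Given such a pair, any $T$-linear lift of $\lambda$ defines a perfect pairing on the free $T$-module $(R\otimes T)/L_T$. The ideal $I_T/L_T$ is a direct summand of this module. Hence its annihilator is a direct summand, and taking the annihilator is involutive and commutes with base change. Thus $(L_T,I_T)\mapsto(L_T,\,L_T:I_T)$ is an isomorphism of functors $\DD_I\cong\DD_J$.

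The tangent space of $\DD_I$ consists of the pairs in $\Hom(L,R/L)\times\Hom(I,R/I)$ whose members have the same image in $\Hom(L,R/I)$. Since $L/L^2\cong B^3$, the map $\Hom(L,R/L)\to\Hom(L,R/I)$ is surjective with kernel $(I/L)^3$. So this tangent space has dimension $t(I)+3d(J)$. Likewise the tangent space of $\DD_J$ has dimension $t(J)+3d(I)$.
\end{proof}

\subsection{Du Val singularities}
In this subsection we assume that $\ch k\ne2$.
\begin{definition}\label{def:DuVal}
An element of $R$ is a \emph{Du Val equation} if an automorphism of $R$ takes it to a unit multiple of a polynomial in Table~\ref{table:DuVal}. A point of a surface in $X$ is \emph{Du Val} if the surface is defined there by a Du Val equation.
\end{definition}
\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\text{type} & \text{polynomial} & \text{degrees of $x,y,z$} & w\\ \hline
A_{n-1}\ (n\ge2\text{ even}) & xy-z^n & n/2,\ n/2,\ 1 & n+1\\
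A_{n-1}\ (n\ge3\text{ odd}) & xy-z^n & \text{see \S\ref{sec:An}} & \\
D_n\ (n\ge4) & x^2+y^2z+z^{n-1} & n-1,\ n-2,\ 2 & 2n-1\\
E_6 & x^2+y^3+z^4 & 6,\ 4,\ 3 & 13\\
E_7 & x^2+y^3+yz^3 & 9,\ 6,\ 4 & 19\\
E_8 & x^2+y^3+z^5 & 15,\ 10,\ 6 & 31
\end{array}
$$
\caption{Du Val equations and their gradings}\label{table:DuVal}
\end{table}
Each polynomial in the table defines a surface whose only singular point is a rational double point at the origin. If $\ch k$ is $0$ or $\ge7$, then every rational double point arises in this way~\cite{Artin}.

The ideals for which equality holds in the next proposition are the good ideals of~\cite{GIW}. The proof is a standard application of Lipman's theory~\cite{Lipman}.
\begin{proposition}\label{prop:good}
Let $f$ be a polynomial in Table~\ref{table:DuVal}, and suppose that $f\in I\ne R$. Let $e$ be the multiplicity of the ideal $I/(f)$ of $R/(f)$. Then $e\le 2d(I)$. If $e=2d(I)$, then $I$ is homogeneous for every grading of $S$ by a free abelian group for which $f$ is homogeneous.
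\end{proposition}
\begin{proof}
We put $Y:=\Spec S/(f)$ and $K:=I/(f)\subset S/(f)$. Let $\widetilde Y\to Y$ be the minimal resolution. Let $\rho:V\to\widetilde Y$ be a composite of blowing-ups at points over the origin such that $K\OO_V=\OO_V(-E)$ for a divisor $E$. Then $\OO_V(-E)$ is generated by global sections, and $e=-E^2$.

Since the singularity is rational, $H^1(V,\OO_V)$ vanishes. Hence so do $H^1(V,\OO_V(-E))$ and $H^1(E,\OO_E)$. The ideal $\overline K:=H^0(V,\OO_V(-E))$ contains $K$, and its colength is therefore $\chi(\OO_E)$. The canonical divisor of $\widetilde Y$ is numerically trivial on the exceptional curves. So the canonical divisor of $V$ agrees numerically on these curves with an effective divisor $\Delta$ whose support is the whole exceptional locus of $\rho$. By the adjunction formula,
$$
2d(I)\;\ge\;2\chi(\OO_E)\;=\;-E^2-E\cdot\Delta\;\ge\;-E^2\;=\;e,
$$
because $-E$ has non-negative degree on every exceptional curve.

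Suppose that $e=2d(I)$. Then $K=\overline K$, and $E$ has degree $0$ on every curve contracted by $\rho$. Hence $E=\rho^*E'$ and $K=H^0(\widetilde Y,\OO(-E'))$ for an exceptional divisor $E'$ on $\widetilde Y$. If $f$ is homogeneous for a grading by a free abelian group $\Gamma$, then $\Hom(\Gamma,k^*)$ acts on $Y$, and hence on $\widetilde Y$. This group is divisible, so it permutes the exceptional curves trivially. Therefore it preserves $K$, and $I$ is homogeneous.
\end{proof}

\section{The Hessian of a module of finite length}\label{sec:Hessian}

In this section the characteristic is arbitrary.
\par\medskip
Let $M$ be an $S$-module of dimension $d<\infty$ over $k$. We denote by $X_i$ the multiplication by $x_i$ on $M$, and read the indices $i$ modulo $3$. We put
$$
N:=\End_k(M)\qquad\text{and}\qquad C:=N^3 .
$$
The Koszul complex of the operators $x_i\otimes1-1\otimes X_i$ on $S\otimes_kM$ is a free resolution of $M$. Hence $\Ext^*_S(M,M)$ is the cohomology of a complex that begins with
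\begin{equation}\label{eq:Koszul}
N\overset{\partial_0}{\longrightarrow}C\overset{\partial_1}{\longrightarrow}N^3 ,
\end{equation}
where, for $\varphi\in N$ and $a=(A_1,A_2,A_3)\in C$,
$$
\partial_0(\varphi)_i=[X_i,\varphi],\qquad
\partial_1(a)_i=[X_{i+1},A_{i+2}]-[X_{i+2},A_{i+1}].
$$
\begin{definition}
The \emph{Hessian} of $M$ is the bilinear form on $C$ given by
$$
\HH_M(a,b):=\sum_i\tr\bigl(\partial_1(a)_i\,B_i\bigr),\qquad b=(B_1,B_2,B_3).
$$
\end{definition}
The identity $\tr([X,A]B)=\tr(X[A,B])$ gives
\begin{equation}\label{eq:Hessian}
\HH_M(a,b)=\sum_i\tr\Bigl(X_i\bigl([A_{i+1},B_{i+2}]+[B_{i+1},A_{i+2}]\bigr)\Bigr).
\end{equation}
Thus $\HH_M$ is symmetric. It is the Hessian of the function $\tr X_1[X_2,X_3]$ used in~\cite{BBS}. Since the trace pairing on $N$ is perfect, we have $\Ker\HH_M=\Ker\partial_1$.
\begin{proposition}\label{prop:rank}
Let $K$ be the kernel of a surjection $S^r\to M$. Then
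$$
\dim\Hom_S(K,M)=rd+2d^2-\rank\HH_M .
$$
In particular, $\eps(I)\equiv\rank\HH_{S/I}\bmod 2$.
\end{proposition}
\begin{proof}
By~\eqref{eq:Koszul}, we have
$$
\dim\Ext^1_S(M,M)-\dim\Hom_S(M,M)=\dim\Ker\partial_1-d^2=2d^2-\rank\HH_M .
$$
The assertion now follows from the exact sequence
$$
0\to\Hom_S(M,M)\to M^r\to\Hom_S(K,M)\to\Ext^1_S(M,M)\to0 .\qedhere
$$
\end{proof}
Suppose that $I$ is homogeneous for a grading by $\Gamma$ of weight $w$, and put $A:=S/I$. For $\mu\in\Gamma$, we put
$$
\nu(\mu):=\sum_{\alpha\in\Gamma}\dim A_\alpha\cdot\dim A_{\alpha+\mu}.
$$
This is the dimension of the part $N_\mu$ of degree $\mu$ of $N=\End_k(A)$. Note that $\nu(-\mu)=\nu(\mu)$.
\begin{proposition}\label{prop:graded}
{\rm (1)} If $w\notin2\Gamma$, then $\eps(I)=0$.
\par{\rm (2)} If $\Gamma$ is torsion-free and $w=-2\gamma$, then
$$
\eps(I)\equiv\nu(\gamma)+\sum_i\nu(\gamma+\deg x_i)+\dim A_\gamma+\dim\Hom_S(I,A)_\gamma \bmod 2.
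$$
\end{proposition}
\begin{proof}
We grade $C$ by $C_\gamma:=\bigoplus_iN_{\gamma+\deg x_i}$. An endomorphism of non-zero degree has trace $0$. Hence~\eqref{eq:Hessian} shows that $\HH_A(C_\gamma,C_{\gamma'})=0$ unless $\gamma+\gamma'=-w$. Now (1) follows from Lemma~\ref{lem:forms}~(2) and Proposition~\ref{prop:rank}. We have $\Hom_S(A,A)=A$ and $\Ext^1_S(A,A)=\Hom_S(I,A)$ as graded modules. So~\eqref{eq:Koszul} gives
$$
\dim(C_\gamma\cap\Ker\HH_A)=\nu(\gamma)-\dim A_\gamma+\dim\Hom_S(I,A)_\gamma ,
$$
and (2) follows in the same way.
\end{proof}
\begin{remark}
For torsion-free $\Gamma$, the assertion (1) is due to Ramkumar and Sammartano~\cite[Remark 11]{RS}, who use Gr\"obner degenerations. A parity argument with the Hessian also appears in~\cite[Proposition 11.24]{Sheshmani}.
\end{remark}
A \emph{reflection} is a linear involution of $\A^3$ whose fixed locus is a plane.
\begin{corollary}\label{cor:easy}
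We have $\eps(I)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $I\not\subset\mm^2$;
\item[(ii)] $\mm^4\subset I\subset\mm^3$;
\item[(iii)] $\ch k\ne2$, and $I$ is stable under a reflection.
\end{itemize}
\end{corollary}
\begin{proof}
We apply Proposition~\ref{prop:graded}~(1). In case (i), we can assume that $x\in I$, and we use the grading by $\Z$ with degrees $(1,0,0)$. In case (ii), we use the degrees $(1,1,1)$. In case (iii), we can assume that the reflection is $x\mapsto-x$, and we use the grading by $\Z/2\Z$ with degrees $(1,0,0)$.
\end{proof}

\section{Homogeneous ideals on the surface $xy=z^n$}\label{sec:An}

The characteristic is still arbitrary. We fix an integer $s\ge2$, and put
$$
n:=2s-1\qquad\text{and}\qquad f:=xy-z^n .
$$
In this section $S$ is graded by $\Z^2$ as follows:
\begin{equation}\label{eq:grading}
\deg x=(-1,n),\qquad\deg y=(1,0),\qquad\deg z=(0,1).
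\end{equation}
Then $f$ is homogeneous, and $w=(0,2s)$. We put $e_i:=y^i$ for $i\ge0$, and $e_i:=x^{-i}$ for $i\le0$. The monomials $e_iz^m$ ($i\in\Z$, $m\ge0$) form a basis of $S/(f)$, and their degrees are distinct.

Let $I$ be a homogeneous ideal that contains $f$. There are integers $h_i\ge0$, almost all zero, such that
$$
I=fS\;\oplus\;\langle\,e_iz^m\mid m\ge h_i\,\rangle_k .
$$
The monomials $e_iz^m$ with $0\le m<h_i$ form a basis of $A=S/I$. In particular, $d(I)=\sum h_i$.
\begin{definition}
An \emph{edge} is a pair $(i,i')$ of adjacent integers with $|i'|=|i|+1$. It is \emph{positive} if $i'>0$, and \emph{negative} otherwise. Since $I$ is an ideal, we have
\begin{equation}\label{eq:drop}
0\le h_i-h_{i'}\le n
\end{equation}
for every edge. An edge is \emph{steep} if $h_i-h_{i'}\ge s$. We denote by $D_+$ and $D_-$ the numbers of positive and of negative steep edges, and put
$$
\delta(I):=D_+-D_- .
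$$
\end{definition}
\begin{proposition}\label{prop:formula}
We have $\eps(I)=1$ if and only if exactly one of the following two conditions holds:
\begin{itemize}
\item[(i)] $\delta(I)$ is even;
\item[(ii)] the image of $\delta(I)$ in $k$ is zero.
\end{itemize}
\end{proposition}
\begin{proof}
We apply Proposition~\ref{prop:graded}~(2) with $\gamma=(0,-s)$. Note that $A_\gamma=0$. We call an integer $i$ \emph{high} if $h_i\ge s$, and denote by $a$ the number of high integers. If $a>0$, then the high integers form an interval containing $0$. In that case there are exactly $a+1$ edges $(i,i')$ with $i$ high, and every steep edge is one of them.
\par\medskip
First we compute the terms $\nu$. We have
\begin{equation}\label{eq:nu1}
\nu(\gamma)+\nu(\gamma+\deg z)=\sum_i\bigl((h_i-s)_++(h_i-s+1)_+\bigr)\equiv a \bmod 2.
\end{equation}
The two other terms are $\nu(\gamma+\deg y)=\nu(1,-s)$ and $\nu(\gamma+\deg x)=\nu(1,1-s)$. Let $r$ be $s$ or $s-1$. The number $\nu(1,-r)$ counts the pairs of basis monomials of $A$ whose degrees differ by $(1,-r)$. A positive edge $(i,i')$ gives the pairs $(e_iz^{m+r},\,e_{i'}z^m)$, and there are $\min(h_i-r,\,h_{i'})_+$ of them. A negative edge gives the pairs $(e_{i'}z^m,\,e_iz^{m+n-r})$, and there are $\min(h_i-n+r,\,h_{i'})_+$ of them. The map $r\mapsto n-r$ exchanges $s$ and $s-1$. Hence every edge contributes
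$$
\min(h_i-s,\,h_{i'})_++\min(h_i-s+1,\,h_{i'})_+
$$
to the sum of the two terms. This number is odd if and only if $1\le h_i-s+1\le h_{i'}$, which means that $i$ is high and the edge is not steep. Together with~\eqref{eq:nu1}, we obtain
\begin{equation}\label{eq:nu2}
\nu(\gamma)+\sum_i\nu(\gamma+\deg x_i)\equiv
\begin{cases}0&\text{if $a=0$,}\\ 1+\delta(I)&\text{if $a>0$}\end{cases}
\pmod 2.
\end{equation}
\par\medskip
Next we compute $\Hom_S(I,A)_\gamma$. Let $v$ be an element of this space. For reasons of degree, there are constants $c$ and $u_i$ such that
\begin{equation}\label{eq:v}
v(f)=c\,z^{s-1}\qquad\text{and}\qquad v(e_iz^m)=u_i\,e_iz^{m-s}\quad(\text{$i$ high, }m\ge h_i).
\end{equation}
If $i$ is not high, then $v(e_iz^{h_i})=0$ for reasons of degree. Hence $v(e_iz^m)=0$ for all $m\ge h_i$, and we put $u_i:=0$.

If $a=0$, then $z^{s-1}=0$ in $A$, so that $v=0$. By~\eqref{eq:nu2} we get $\eps(I)=0$. This agrees with the assertion, because $\delta(I)=0$.

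Suppose that $a>0$. Then $c$ and the $u_i$ are determined by $v$. Conversely, any choice of $c$ and of the $u_i$ with $i$ high defines a $k$-linear map $I\to A$ that is $S$-linear on $fS$ and commutes with $z$. It remains to test the multiplication of the monomials $e_iz^m\in I$ by $x$ and $y$. A positive edge $(i,i')$ gives the identities
$$
y\cdot e_iz^m=e_{i'}z^m\quad(m\ge h_i),\qquad
x\cdot e_{i'}z^m=e_iz^{m+n}+f\,e_iz^m\quad(m\ge h_{i'}).
$$
A negative edge gives the same identities with $x$ and $y$ exchanged, and there is nothing else to test. If $i$ is not high, then $u_i=u_{i'}=0$ and $e_iz^{s-1}=0$ in $A$, so the edge imposes no condition. If $i$ is high, then the conditions are
$$
(u_{i'}-u_i)\,e_{i'}z^{m-s}=0\quad(m\ge h_i),\qquad
(u_{i'}-u_i-c)\,e_iz^{m+s-1}=0\quad(m\ge h_{i'}).
$$
The first is non-trivial exactly when the edge is not steep, and the second exactly when it is steep. Thus $u_{i'}=u_i+c$ along a steep edge, and $u_{i'}=u_i$ along the other edges with $i$ high. Moving from $0$ in each direction to the first integer that is not high, we see that $\Hom_S(I,A)_\gamma$ is the space of solutions $(u_0,c)$ of
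$$
u_0+D_+\,c=u_0+D_-\,c=0 .
$$
It has dimension $1$ if (ii) holds, and dimension $0$ otherwise. By~\eqref{eq:nu2}, the sum of the terms $\nu$ is odd exactly when (i) holds. The assertion follows.
\end{proof}
\begin{corollary}\label{cor:twelve}
If $\eps(I)=1$, then $d(I)\ge12$. If moreover $d(I)=12$, then $n=3$, and $I$ is the ideal $I_2$ of~\eqref{eq:I2} up to the exchange of $x$ and $y$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:formula}, we have $|\delta(I)|\ge2$. Exchanging $x$ and $y$ if necessary, we can assume that $\delta(I)\le-2$.

Suppose that $D_-\ge3$. Then $h_0\ge3s$, $h_{-1}\ge2s$ and $h_{-2}\ge s$. We also have $h_1\ge s+1$ by~\eqref{eq:drop}. Hence $d(I)\ge7s+1\ge15$.

Otherwise $D_-=2$ and $D_+=0$. Then
$$
h_{-1}\ge s,\qquad h_0\ge2s,\qquad h_1\ge s+1,\qquad h_2\ge2 .
$$
Hence $d(I)\ge4s+3\ge15$ if $s\ge3$. If $s=2$, then we also have $h_3\ge1$. So $d(I)\ge12$, and equality forces $(h_{-1},\dots,h_3)=(2,4,3,2,1)$ with all other $h_i$ zero. These are the numbers $h_i$ of $I_2$.
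\end{proof}

\section{Main results}\label{sec:main}

\subsection{The case of characteristic $2$}
\begin{theorem}\label{thm:char2}
Suppose that $\ch k=2$. Let $\mathcal F$ be a vector bundle of rank $r$ on $X$, and let $\mathcal F\to\mathcal M$ be a quotient of length $d$ with kernel $\mathcal K$. Then the tangent space $\Hom(\mathcal K,\mathcal M)$ of the Quot scheme has dimension congruent to $rd$ modulo $2$.
\end{theorem}
\begin{proof}
Both $\dim\Hom(\mathcal K,\mathcal M)$ and $d$ are sums of local terms, which depend only on the completions at the points of the support of $\mathcal M$. So it suffices to treat a quotient $M=S^r/K$ of finite length. By~\eqref{eq:Hessian}, we have
$$
\HH_M(a,a)=2\sum_i\tr\bigl(X_i[A_{i+1},A_{i+2}]\bigr)=0
$$
for all $a$. Hence $\rank\HH_M$ is even by Lemma~\ref{lem:forms}~(1), and we conclude by Proposition~\ref{prop:rank}.
\end{proof}
This proves (I). In the rest of this section we assume that $\ch k\ne2$.

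\subsection{Subschemes of Du Val surfaces}
\begin{theorem}\label{thm:DuVal}
Suppose that $I$ contains a Du Val equation $f$.
\par{\rm (1)} If $f$ is not of type $A_{n-1}$ with $n$ odd, then $\eps(I)=0$.
\par{\rm (2)} Suppose that $f=xy-z^n$ with $n$ odd. Then a sequence of links, each of which lowers the colength, takes $I$ to an ideal $I'\ni f$ that is homogeneous for the grading~\eqref{eq:grading}. We have $\eps(I)=\eps(I')$, and this number is given by Proposition~\ref{prop:formula}.
\par{\rm (3)} If $\eps(I)=1$, then $d(I)\ge12$. If moreover $d(I)=12$, then an automorphism of $R$ takes $I$ to $I_2$.
\end{theorem}
\begin{proof}
We can assume that $f$ is a polynomial in Table~\ref{table:DuVal}. Suppose that $I\ne R$, and let $e$ be the multiplicity of $I/(f)$. Since $k$ is infinite, there are $g_1,g_2\in I$ that generate a reduction of $I/(f)$. The ring $R/(f)$ is Cohen--Macaulay, so $L:=(f,g_1,g_2)$ has colength $e$. The link $J:=L:I$ contains $f$. By Proposition~\ref{prop:link}, it satisfies
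$$
\eps(J)=\eps(I)\qquad\text{and}\qquad d(J)=e-d(I).
$$
If $e<2d(I)$, then $d(J)<d(I)$, and we replace $I$ by $J$. By Proposition~\ref{prop:good}, this process ends at an ideal $I'\ni f$, possibly $R$, that is homogeneous for every grading by a free abelian group for which $f$ is homogeneous. This proves (2).

In the situation of (1), Table~\ref{table:DuVal} gives such a grading by $\Z$ of odd weight. Hence $\eps(I')=0$ by Proposition~\ref{prop:graded}~(1). Finally, we have $d(I')<d(I)$ unless $I'=I$. So (3) follows from (1), (2) and Corollary~\ref{cor:twelve}.
\end{proof}
The smooth points of a surface are covered by Corollary~\ref{cor:easy}~(i). Thus (IV) is proved.

\subsection{Subschemes of length at most $11$}
We denote by $H(j)$ the dimension of $(\mm^j+I)/(\mm^{j+1}+I)$. Recall that $H(j)=0$ implies $\mm^j\subset I$.
\begin{lemma}\label{lem:order2}
Suppose that $I\subset\mm^2$ and $I\not\subset\mm^3$. Suppose also that $d(I)\le11$, or that $d(I)=12$ and $\ch k\ne3$. Then $I$ contains a Du Val equation.
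\end{lemma}
\begin{proof}
Suppose first that $f^{[2]}$ has rank $\ge2$ for some $f\in I$. By the splitting lemma, we have $f=xy-g(z)$ in suitable coordinates. If $g=0$, we add to $f$ a high power of $z$, which lies in $I$. Then $g=uz^n$ with $u$ a unit and $n\ge2$. Hence $f=u\,((x/u)\,y-z^n)$ is of type $A_{n-1}$.
\par\medskip
Now suppose that all $f^{[2]}$ with $f\in I$ have rank $\le1$. The sum of the squares of two independent linear forms has rank $2$. So we can assume that these quadratic forms are the multiples of $x^2$. Then $H(0)+H(1)+H(2)=9$, and
$$
H(3)+H(4)+\cdots\le3 .
$$
Let $W$ be the set of the binary cubics $f^{[3]}(0,y,z)$, where $f\in I$ and $f^{[2]}=x^2$. The cubic parts of the elements of $I\cap\mm^3$ form a space of dimension $10-H(3)$, and the cubics divisible by $x$ form a space of dimension $6$. Hence $W$ is an affine space with
$$
\dim W\ge4-H(3)\ge1 .
$$
For each such $f$, the splitting lemma gives a change of the coordinate $x$ after which $f=x^2+g(y,z)$, where $g^{[3]}$ is the corresponding element of $W$.

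Suppose that some non-zero $g^{[3]}\in W$ has a simple linear factor. By Hensel's lemma, $g$ has a corresponding factor of order $1$, and we take this factor as the coordinate $z$. We apply the Weierstrass preparation theorem to the other factor and complete the square. This gives $g=uz(y^2+\psi(z))$, where $u$ is a unit and $\psi$ has order $\ge2$. Units of $R$ are squares. So, after multiplying $f$ by a unit and changing $x$, we have $f=x^2+y^2z+z\psi(z)$. As before, we can assume that $\psi\ne0$, so that $z\psi(z)=u'z^{n-1}$ with $u'$ a unit and $n\ge4$. Dividing by $u'$ and rescaling $x$ and $y$, we see that $f$ is of type $D_n$.

In the remaining case, $W$ is contained in the set of cubes of linear forms. This set is an irreducible surface. Hence $\dim W\le2$ and $H(3)\ge2$. If $H(4)=0$, then $\mm^4\subset I$. Choosing a non-zero element of $W$ and calling it $y^3$, we find that $x^2+y^3+z^4\in I$, which is of type $E_6$. If $H(4)\ne0$, then $d(I)=12$, $H(3)=2$ and $\dim W=2$. So the set of cubes is the plane $W$. This is impossible, because the cubes span all binary cubics when $\ch k\ne3$.
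\end{proof}
\begin{theorem}\label{thm:eleven}
If $d(I)\le11$, then $\eps(I)=0$.
\end{theorem}
\begin{proof}
If $I\not\subset\mm^2$, we use Corollary~\ref{cor:easy}~(i). If $I\subset\mm^2$ and $I\not\subset\mm^3$, we use Lemma~\ref{lem:order2} and Theorem~\ref{thm:DuVal}~(3). If $I\subset\mm^3$, then $H(3)+H(4)+\cdots\le1$. Hence $\mm^4\subset I$, and we use Corollary~\ref{cor:easy}~(ii).
\end{proof}
Theorems~\ref{thm:char2} and~\ref{thm:eleven} give (II). We have $\delta(I_2)=-2$, so $\eps(I_2)=1$ by Proposition~\ref{prop:formula}. Adding reduced points, we recover Theorem~\ref{thm:GGGL}. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Subschemes of length $12$}
One ideal needs a separate calculation.
\begin{lemma}\label{lem:special}
Let $I$ be generated by
$$
g_1=xz^2,\quad g_2=yz^2,\quad g_3=x^2z,\quad g_4=xyz-z^4,\quad g_5=x^3-z^4,
$$
$$
g_6=y^2z,\quad g_7=x^2y,\quad g_8=xy^2,\quad g_9=y^3 .
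$$
Then $\eps(I)=0$.
\end{lemma}
\begin{proof}
The ideal is homogeneous for the degrees $(4,5,3)$, and $w=12$. A basis of $A=S/I$ is as follows:
$$
\begin{array}{c|cccccccccc}
\text{degree}&0&3&4&5&6&7&8&9&10&12\\ \hline
\text{basis}&1&z&x&y&z^2&xz&x^2,\ yz&xy,\ z^3&y^2&z^4
\end{array}
$$
We find $\nu(6)=5$, $\nu(2)=10$, $\nu(1)=12$ and $\nu(3)=10$. By Proposition~\ref{prop:graded}~(2), it suffices to show that $\Hom_S(I,A)_{-6}$ has odd dimension.

An element of this space sends $g_1,\dots,g_9$ to
$$
a_1x,\quad a_2y,\quad a_3y,\quad a_4z^2,\quad a_5z^2,\quad a_6xz,\quad a_7xz,\quad a_8x^2+b_8yz,\quad a_9xy+b_9z^3 .
$$
A relation of degree $j$ among the $g_i$ imposes a condition only if $A_{j-6}\ne0$. There are no relations of degree $\le13$. In the degrees $14,15,16,18$, there are $4,6,7,10$ products of a monomial with a generator, and $I$ has dimension $3,4,4,5$. So the spaces of relations have dimension $1,2,3,5$. They are spanned by the following relations and their multiples:
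$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\text{degree }14: & xg_1=zg_3,\\
\text{degree }15: & yg_1=xg_2,\quad z(g_4-g_5)=yg_1-xg_3,\\
\text{degree }16: & yg_2=zg_6,\quad yg_3=zg_7,\quad xg_4=yg_3-z^2g_1,\\
\text{degree }18: & yg_6=zg_9,\quad yg_7=xg_8 .
\end{array}
$$
The resulting conditions are
$$
a_1=a_2=a_3=0,\qquad a_4=a_5,\qquad a_6=a_9+b_9,\qquad a_7=a_8+b_8 .
$$
Hence the dimension is $11-6=5$.
\end{proof}
\begin{theorem}\label{thm:twelve}
Suppose that $\ch k\ne2,3$. If $d(I)=12$ and $\eps(I)=1$, then an automorphism of $R$ takes $I$ to $I_2$.
\end{theorem}
\begin{proof}
If $I\not\subset\mm^3$, then the assertion follows from Corollary~\ref{cor:easy}~(i), Lemma~\ref{lem:order2} and Theorem~\ref{thm:DuVal}~(3). If $\mm^4\subset I\subset\mm^3$, then $\eps(I)=0$. The only remaining Hilbert function is $(1,3,6,1,1)$. We show that $\eps(I)=0$ in this case also.
\par\medskip
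Let $G$ be the associated graded ring of $A=R/I$. The fourth powers of linear forms span all quartics, so we can choose $z$ with $z^4\ne0$ in $G_4$. Then multiplication by $z$ is a bijection $G_3\to G_4$. We choose $x$ and $y$ so that $xz^2=yz^2=0$ in $G_3$. Then $xG_3=yG_3=0$, and hence $xG_2=yG_2=0$. This means that
$$
(x,y)\,\mm^2\subset\mm^4+I\qquad\text{and}\qquad(x,y)\,\mm^3\subset I .
$$
Subtracting multiples of $z^2$ from $x$ and $y$, we can assume that $xz^2,yz^2\in I$. Let $P_j$ be the space of forms of degree $j$ in $x,y$. There are linear forms $q$ on $P_2$ and $c$ on $P_3$ such that
$$
zu=q(u)\,z^4\quad(u\in P_2)\qquad\text{and}\qquad u=c(u)\,z^4\quad(u\in P_3)
$$
in $A$. These relations, together with $xz^2$, $yz^2$, $(x,y)\mm^3$ and $\mm^5$, generate $I$. Hence any reflection of the $(x,y)$-plane that preserves $q$ and $c$ gives a reflection of $\A^3$ that preserves $I$.

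We regard $q$ and $c$ as binary forms in the dual variables $\xi,\eta$. Suppose that we replace $z$ by $z+\ell$ with $\ell\in P_1$, and adjust $x$ and $y$ again as above. Then $c$ is unchanged, and $u\mapsto c(\ell u)$ is added to $q$. Thus we are free to add to $q$ any linear combination of the partial derivatives of $c$. After a linear change of $x$ and $y$, we are in one of the following cases.
\begin{itemize}
\item[(a)] $c=\xi^3+\eta^3$. We can take $q=\alpha\xi\eta$. Then $I$ is stable under the exchange of $x$ and $y$.
\item[(b)] $c=\xi^2\eta$. We can take $q=\alpha\eta^2$. Then $I$ is stable under $x\mapsto-x$.
\item[(c)] $c=0$, or $c=\xi^3$ and the coefficient of $\eta^2$ in $q$ is not zero. We can diagonalize $q$ without changing $c$. Then $I$ is stable under $y\mapsto-y$.
\item[(d)] $c=\xi^3$ and the coefficient of $\eta^2$ in $q$ is zero. We can take $q=\alpha\xi\eta$. If $\alpha=0$, then $I$ is stable under $y\mapsto-y$. If $\alpha\ne0$, then $I$ is the ideal of Lemma~\ref{lem:special} after rescaling $x$ and $y$.
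\end{itemize}
In every case $\eps(I)=0$, by Corollary~\ref{cor:easy}~(iii) or Lemma~\ref{lem:special}.
\end{proof}
By Theorem~\ref{thm:eleven}, a subscheme of length $12$ that does not have the expected parity is supported at one point. Hence (III) follows.

\section{Dependence on the characteristic}\label{sec:char}

The ideal $I_2$ is the second member of an infinite series. For $j\ge1$, we put
$$
I_j:=(xy-z^3)+(\,x^ay^bz^c\mid 2a+b+c\ge2j\,).
$$
In the notation of~\S\ref{sec:An} with $s=2$, we have $h_i=(2j-i)_+$ and $h_{-i}=(2j-2i)_+$ for $i\ge0$. Hence $d(I_j)=3j^2$ and $\delta(I_j)=-j$. From Proposition~\ref{prop:formula}, we obtain the following:
\begin{corollary}
In characteristic $0$, the subscheme defined by $I_j$ has the expected parity if and only if $j$ is odd. In characteristic $p>0$, it fails to have the expected parity if and only if $j$ is divisible by exactly one of $2$ and $p$.
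\end{corollary}
Thus, for every odd prime $p$, the ideal $I_p$ is a counterexample to the parity conjecture in characteristic $p$ and in no other characteristic. For $p=2$ the corollary yields no counterexample, in agreement with Theorem~\ref{thm:char2}.

\end{document}
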